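\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{upref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of the cap product formulas]{A short proof of the cap product formulas in string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed oriented manifold $M$, Tamanoi determined how cap products with classes from $H^*(M)$, and with their images under the circle action, interact with the Batalin-Vilkovisky (BV) algebra $\HH_*(LM)$ of Chas and Sullivan. He also extended the BV structure to $H^*(M)\oplus\HH_*(LM)$. We give a short proof of these theorems. The Leibniz rule for the loop product comes from a pointwise equation between maps into an abelian group. The Leibniz rule for the loop bracket comes from a single commutator. The extended BV algebra becomes a direct product after a change of coordinates.
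\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a closed oriented smooth manifold $M$ of dimension $d$, capping with a cohomology class amounts to intersecting with its Poincar\'e dual. The space $LM$ of continuous loops $S^1=\mathbb R/\mathbb Z\to M$ also has cap products, and by Chas and Sullivan \cite{CS} its shifted homology $\HH_*(LM)=H_{*+d}(LM)$ has an analogue of the intersection product, the loop product. Tamanoi \cite{T1} worked out how the two are related. Our aim is to give a simpler proof of his three main theorems.

We use integer coefficients, although the arguments work over any commutative ring. We write $|b|$ for the shifted degree of $b\in\HH_*(LM)$ and $|\xi|$ for the ordinary degree of a cohomology class $\xi$. Let $p:LM\to M$ be evaluation at $0$, and let $s:M\to LM$ be the inclusion of constant loops. Classes on $M$ are regarded as classes on $LM$ through $p^*$ and $s_*$. The rotation $\rho:S^1\times LM\to LM$, $\rho(t,\gamma)=\gamma(t+\,\cdot\,)$, defines operators $\Delta$ on homology and cohomology by
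\begin{equation}\label{def delta}
\Delta b=\rho_*([S^1]\times b),\qquad
\rho^*\xi=1\times\xi+\{S^1\}\times\Delta\xi,
\end{equation}
where $\{S^1\}\in H^1(S^1)$ satisfies $\{S^1\}\cap[S^1]=[0]$. As in \cite{T1}, the loop bracket is determined by
\begin{equation}
(-1)^{|x|}\{x,y\}=\Delta(x\cdot y)-\Delta x\cdot y-(-1)^{|x|}x\cdot\Delta y.
\tag{BV identity}
\end{equation}
For its geometric description, see \cite{CS} and \cite{T2}.

\begin{TheoremA}[Tamanoi]
Any $\alpha\in H^*(M)$ and $b,c\in\HH_*(LM)$ satisfy
\begin{align}
\alpha\cap(b\cdot c)&=(\alpha\cap b)\cdot c
=(-1)^{|\alpha||b|}b\cdot(\alpha\cap c),\label{A1}\\
\Delta\alpha\cap(b\cdot c)&=(\Delta\alpha\cap b)\cdot c
+(-1)^{(|\alpha|-1)|b|}b\cdot(\Delta\alpha\cap c),\label{A2}\\
\Delta\alpha\cap\{b,c\}&=\{\Delta\alpha\cap b,c\}
+(-1)^{(|\alpha|-1)(|b|+1)}\{b,\Delta\alpha\cap c\},\label{A3}\\
\Delta(\alpha\cap b)&=\Delta\alpha\cap b
+(-1)^{|\alpha|}\alpha\cap\Delta b.\label{A4}
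\end{align}
\end{TheoremA}

A BV algebra is a graded commutative associative algebra with an operator $\Delta$ of degree $1$ and square zero, such that the bracket given by the BV identity satisfies
\begin{gather}
\{x,y\cdot z\}=\{x,y\}\cdot z+(-1)^{(|x|+1)|y|}y\cdot\{x,z\},
\tag{Poisson identity}\\
\{x,\{y,z\}\}=\{\{x,y\},z\}+(-1)^{(|x|+1)(|y|+1)}\{y,\{x,z\}\}.
\tag{Jacobi identity}
\end{gather}
The antisymmetry $\{x,y\}=-(-1)^{(|x|+1)(|y|+1)}\{y,x\}$ follows from commutativity of the product. The theorem of Chas and Sullivan \cite{CS} says that $\HH_*(LM)$ is a BV algebra.

Put $A_*=H^*(M)\oplus\HH_*(LM)$, with $H^k(M)$ in degree $-k$. The operations of $\HH_*(LM)$ extend to $A_*$ by
\begin{equation}\label{extension}
\begin{gathered}
\alpha\cdot\beta=\alpha\cup\beta,\qquad
\{\alpha,\beta\}=0,\qquad
\boldsymbol\Delta(\alpha+b)=\Delta b,\\
\alpha\cdot b=\alpha\cap b,\qquad
\{\alpha,b\}=(-1)^{|\alpha|}\Delta\alpha\cap b,
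\end{gathered}
\end{equation}
for $\alpha,\beta\in H^*(M)$ and $b\in\HH_*(LM)$. Commutativity and antisymmetry then prescribe $b\cdot\alpha$ and $\{b,\alpha\}$.

\begin{TheoremB}[Tamanoi]
These operations make $A_*$ a BV algebra. Among its identities are
\begin{gather}
\begin{split}
\{\alpha\cdot b,c\}&=\alpha\cdot\{b,c\}+(-1)^{|b|(|c|+1)}\{\alpha,c\}\cdot b\\
&=\alpha\cdot\{b,c\}+(-1)^{|\alpha||b|}b\cdot\{\alpha,c\},
\end{split}\label{B1}\\
\{\alpha,\{b,c\}\}=\{\{\alpha,b\},c\}
+(-1)^{(|\alpha|+1)(|b|+1)}\{b,\{\alpha,c\}\},\label{B2}
\end{gather}
where $\alpha\in H^*(M)$ and $b,c\in\HH_*(LM)$.
\end{TheoremB}

The third theorem identifies the cap products above with operations by constant loops.

\begin{TheoremC}[Tamanoi]
Suppose $\alpha\in H^*(M)$ and $a=\alpha\cap[M]$. Every $b\in\HH_*(LM)$ satisfies
\begin{equation}\label{C1}
\alpha\cap b=a\cdot b,\qquad (-1)^{|\alpha|}\Delta\alpha\cap b=\{a,b\}.
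\end{equation}
If $\alpha_0,\dots,\alpha_r\in H^*(M)$ and $a_i=\alpha_i\cap[M]$, then
\begin{equation}\label{C2}
(\alpha_0\cup\Delta\alpha_1\cup\dots\cup\Delta\alpha_r)\cap b
=(-1)^{|a_1|+\dots+|a_r|}a_0\cdot\{a_1,\{a_2,\dots\{a_r,b\}\cdots\}\}.
\end{equation}
\end{TheoremC}

We keep three short arguments from earlier work and give them in full. They are the two naturality formulas of section 2, found in \cite[Theorem 8.2]{CS} and \cite[Proposition 4.3]{T1}, and Tamanoi's deduction of Theorem C from them. We prove Theorem C first, and we replace the three long computations of \cite[\S4]{T1} as follows.

For \eqref{A2}, Tamanoi studies evaluation maps on a wedge of two circles and identifies their K\"unneth components by diagram chases. We represent $\alpha$ by a map into an abelian group, where the required relation holds pointwise. This is a form of the classical Eckmann-Hilton comparison between concatenation and pointwise addition of loops.

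For \eqref{A3}, he expands the brackets and regroups the terms. We use that $\Delta\alpha\cap(\ )$ is the commutator of $\Delta$ with multiplication by $a$, and therefore commutes with $\Delta$. The description of a BV bracket by commutators goes back to Koszul \cite{K}.

For Theorem B, he verifies six Poisson and Jacobi identities and two BV identities, and afterwards points out that Theorem C makes the result look evident. We show that $A_*$ is isomorphic to the direct product of BV algebras $H^*(M)\times\HH_*(LM)$. The isomorphism is the familiar one that splits the unitalization of an algebra which already has a unit.

In particular, we need neither $\Delta^2=0$ nor the Leibniz rule for $\Delta$ on $H^*(LM)$, both of which are proved and used in \cite{T1}. A feature of \cite{T1} is that its new identities do not rest on the Poisson and Jacobi identities of $\HH_*(LM)$, and our proof has this feature too. Theorems A and C are proved without them. In Theorem B they are needed only when all three arguments lie in $\HH_*(LM)$. That case is the Chas-Sullivan theorem itself, which \cite{T1} also quotes.

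Section 2 recalls the loop product and proves the two naturality formulas. Section 3 contains the proofs of Theorems C and A, and section 4 contains the proof of Theorem B.

\section{The loop product and the circle action}

Our sign conventions are those of \cite{T1}. Writing $\deg$ for the unshifted degree, we have
\begin{gather*}
\xi\cap f_*x=f_*(f^*\xi\cap x),\qquad
(\xi\cup\zeta)\cap x=\xi\cap(\zeta\cap x),\\
(\xi\times\zeta)\cap(x\times y)=(-1)^{|\zeta|\deg x}(\xi\cap x)\times(\zeta\cap y).
\end{gather*}

Let $F$ be the space of pairs of loops $(\gamma,\eta)$ with $\gamma(0)=\eta(0)$. It comes with the inclusion $j$ and the concatenation $\iota(\gamma,\eta)=\gamma*\eta$:
\begin{equation*}
LM\times LM\xleftarrow{\ j\ }F\xrightarrow{\ \iota\ }LM.
\end{equation*}
Let $U\subset LM\times LM$ be the preimage under $p\times p$ of an open tubular neighborhood of the diagonal. Since $p\times p$ is a fibration, the inclusion $F\subset U$ is a homotopy equivalence. Normalize the Thom class of the diagonal so that it caps $[M\times M]$ to the diagonal image of $[M]$, and let $u\in H^d(U,U-F)$ be its pull-back. The transfer is the composite
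\begin{multline}\label{transfer}
j_!:H_*(LM\times LM)\longrightarrow H_*(LM\times LM,LM\times LM-F)\\
\cong H_*(U,U-F)\xrightarrow{u\cap(\ )}H_{*-d}(U)\cong H_{*-d}(F).
\end{multline}

\begin{definition}
The loop product on $\HH_*(LM)$ is $b\cdot c=(-1)^{d|b|}\iota_*j_!(b\times c)$.
\end{definition}

We use the basic fact that this product is associative and graded commutative, with unit $1=s_*[M]$. See \cite{CS} and \cite{CJ}, or \cite{HW} for an account with the present signs. Note also that $\Delta^2=0$ on $\HH_*(LM)$, because $\rho$ is an action and $H_2(S^1)=0$, and that $\Delta s_*=0$, because rotation fixes constant loops.

Naturality of the cap product under $\iota$ and under $\rho$ gives the next two lemmas.

\begin{lemma}\label{product}
If $\xi,\xi',\xi''\in H^k(LM)$ satisfy $\iota^*\xi=j^*(\xi'\times1+1\times\xi'')$, then for all $b,c\in\HH_*(LM)$,
\begin{equation*}
\xi\cap(b\cdot c)=(\xi'\cap b)\cdot c+(-1)^{k|b|}b\cdot(\xi''\cap c).
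\end{equation*}
\end{lemma}

\begin{proof}
The class $\omega=\xi'\times1+1\times\xi''$ acts on each group in \eqref{transfer} by restriction and cap product. This action commutes with $u\cap(\ )$ up to the sign $(-1)^{dk}$. It commutes with the other maps, since they or their inverses are induced by inclusions. Hence
\begin{align*}
\xi\cap(b\cdot c)&=(-1)^{d|b|}\iota_*\bigl(j^*\omega\cap j_!(b\times c)\bigr)\\
&=(-1)^{d(|b|-k)}\iota_*j_!\bigl((\xi'\cap b)\times c
+(-1)^{k(|b|+d)}b\times(\xi''\cap c)\bigr).
\end{align*}
As $|\xi'\cap b|=|b|-k$, this is the stated formula.
\end{proof}

\begin{lemma}\label{rotation}
For $\xi\in H^k(LM)$ and $b\in\HH_*(LM)$, we have
\begin{equation*}
\Delta\xi\cap b=\Delta(\xi\cap b)-(-1)^k\xi\cap\Delta b.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{def delta},
\begin{equation*}
(-1)^k\rho^*\xi\cap([S^1]\times b)=[S^1]\times(\xi\cap b)-[0]\times(\Delta\xi\cap b).
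\end{equation*}
Apply $\rho_*$ to both sides.
\end{proof}

\section{Cap products as loop products and derivations}

Throughout this section, $\alpha\in H^n(M)$ and $a=s_*(\alpha\cap[M])$. Thus $|a|=-n$ and $\Delta a=0$. Since $p\circ s$ is the identity, we also have $a=\alpha\cap1$.

\begin{proof}[Proof of Theorem C]
The loops $\gamma*\eta$ and $\gamma$ have the same base point, so $\iota^*\alpha=j^*(\alpha\times1)$. Lemma \ref{product} gives
\begin{equation*}
\alpha\cap b=\alpha\cap(1\cdot b)=(\alpha\cap1)\cdot b=a\cdot b.
\end{equation*}
Lemma \ref{rotation} and the BV identity now give
\begin{equation}\label{commutator}
\Delta\alpha\cap b=\Delta(a\cdot b)-(-1)^na\cdot\Delta b=(-1)^n\{a,b\}.
\end{equation}
This proves \eqref{C1}. Capping with one factor at a time yields \eqref{C2}.
\end{proof}

To apply Lemma \ref{product} to $\Delta\alpha$, we show that this class is additive under concatenation. Recall that the Eilenberg-Mac\,Lane space $K=K(\mathbb Z,n)$ can be chosen to be a topological abelian group, and that every class in $H^n(M)$ is pulled back from its fundamental class $\kappa$ \cite[Chapters 16 and 22]{Ma}. The addition map pulls $\kappa$ back to $\kappa\times1+1\times\kappa$, so $(g+h)^*\kappa=g^*\kappa+h^*\kappa$ for any two maps $g,h$ from a space to $K$.

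\begin{lemma}\label{additive}
We have $\iota^*\Delta\alpha=j^*(\Delta\alpha\times1+1\times\Delta\alpha)$.
\end{lemma}

\begin{proof}
Choose $f:M\to K$ with $f^*\kappa=\alpha$. For $(\gamma,\eta)\in F$, let $x$ denote both the common base point and the constant loop there. For every $t\in S^1$,
\begin{equation}\label{pointwise}
f\bigl((\gamma*\eta)(t)\bigr)+f(x)
=f\bigl((\gamma*x)(t)\bigr)+f\bigl((x*\eta)(t)\bigr).
\end{equation}
Indeed, both sides equal $f(\gamma(2t))+f(x)$ for $0\le t\le\frac12$, and $f(\eta(2t-1))+f(x)$ for $\frac12\le t\le1$.

Regard the four terms as maps $S^1\times F\to K$, pull back $\kappa$, and take the coefficient of $\{S^1\}$. The term $f(x)$ is independent of $t$ and contributes zero. Each other term has the form $f\circ p\circ\rho\circ(1\times g)$ for a map $g:F\to LM$, and contributes $g^*\Delta\alpha$ by \eqref{def delta}. On the left, $g=\iota$. On the right, $g$ sends $(\gamma,\eta)$ to $\gamma*x$ or to $x*\eta$, and these maps are homotopic to the two projections by reparametrization.
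\end{proof}

\begin{proof}[Proof of Theorem A]
Formula \eqref{A1} follows from $\alpha\cap b=a\cdot b$, because the loop product is associative and graded commutative. Formula \eqref{A2} is Lemma \ref{product} combined with Lemma \ref{additive}, and \eqref{A4} is a case of Lemma \ref{rotation}.

For \eqref{A3}, consider the operators $m_b=b\cdot(\ )$, $\ad_b=\{b,\ \}$ and $D=\Delta\alpha\cap(\ )$, of degrees $|b|$, $|b|+1$ and $1-n$. In terms of graded commutators, the BV identity, \eqref{A2} and \eqref{commutator} read
\begin{equation*}
\ad_b=(-1)^{|b|}\bigl([\Delta,m_b]-m_{\Delta b}\bigr),\qquad
[D,m_b]=m_{Db},\qquad D=[\Delta,m_a].
\end{equation*}
The last equation and $\Delta^2=0$ imply $[D,\Delta]=0$. Applying $[D,\ ]$ to the first equation therefore gives
\begin{equation*}
[D,\ad_b]=(-1)^{|b|+|D|}\bigl([\Delta,m_{Db}]-m_{\Delta Db}\bigr)=\ad_{Db}.
\end{equation*}
Evaluated on $c$, this is \eqref{A3}.
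\end{proof}

\section{The extended BV algebra as a direct product}

Regard $H^*(M)$ as a BV algebra under the cup product, with zero operator and zero bracket. In the direct product $H^*(M)\times\HH_*(LM)$, all operations are taken componentwise.

\begin{theorem}\label{splitting}
The map
\begin{equation*}
\Phi:A_*\longrightarrow H^*(M)\times\HH_*(LM),\qquad
\Phi(\alpha+b)=(\alpha,\ \alpha\cap1+b),
\end{equation*}
is an isomorphism of graded groups that preserves the product, the bracket and the BV operator.
\end{theorem}

\begin{proof}
The inverse is $(\alpha,b)\mapsto\alpha+(b-\alpha\cap1)$. The first component of $\Phi$ preserves the three operations by \eqref{extension}. Call the second component $\sigma$. It preserves the BV operator because $\Delta(\alpha\cap1)=0$. By Theorem C, it preserves products and brackets having at least one argument in $\HH_*(LM)$. Finally, for $\alpha,\beta\in H^*(M)$, Theorem C gives
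\begin{equation*}
\sigma(\alpha\cup\beta)=\alpha\cap(\beta\cap1)=\sigma(\alpha)\cdot\sigma(\beta).
\end{equation*}
So $\Delta$ kills $\sigma(\alpha)$, $\sigma(\beta)$ and their product, whence $\{\sigma(\alpha),\sigma(\beta)\}=0=\sigma\{\alpha,\beta\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A direct product of BV algebras is a BV algebra, so $A_*$ is one by Theorem \ref{splitting}. Formula \eqref{B1} is the Poisson identity for the triple $(c,\alpha,b)$, rewritten using antisymmetry and commutativity. Formula \eqref{B2} is the Jacobi identity for $(\alpha,b,c)$.
\end{proof}

All three theorems are now proved. We close by checking that the Chas-Sullivan theorem is needed above only for triples in $\HH_*(LM)$.

\begin{proposition}\label{independent}
The Poisson and Jacobi identities in $A_*$ with at least one argument in $H^*(M)$, including \eqref{B1} and \eqref{B2}, follow from Theorems A and C without using the Poisson and Jacobi identities of $\HH_*(LM)$.
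\end{proposition}

\begin{proof}
The proof of Theorem \ref{splitting} did not use these identities. So it suffices to treat, in any order, three elements $a,b,c\in\HH_*(LM)$ with $a=\alpha\cap1$. By \eqref{C1}, formulas \eqref{A2} and \eqref{A3} are the Poisson and Jacobi identities for $(a,b,c)$. For an antisymmetric bracket, the Jacobi identity in one order implies it in every order.

For the remaining Poisson identities, let
\begin{equation*}
E=\Delta(a\cdot b\cdot c)-\Delta a\cdot b\cdot c
-(-1)^{|a|}a\cdot\Delta b\cdot c-(-1)^{|a|+|b|}a\cdot b\cdot\Delta c.
\end{equation*}
Expanding its first term by the BV identity, once as $\Delta(a\cdot(b\cdot c))$ and once as $\Delta((a\cdot b)\cdot c)$, we find
\begin{equation}\label{triple}
(-1)^{|a|}E=\{a,b\cdot c\}+(-1)^{|b|}a\cdot\{b,c\}
=\{a,b\}\cdot c+(-1)^{|b|}\{a\cdot b,c\}.
\end{equation}
Substituting the Poisson identity for $(a,b,c)$ gives
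\begin{equation*}
\{a\cdot b,c\}=a\cdot\{b,c\}+(-1)^{|a||b|}b\cdot\{a,c\}.
\end{equation*}
By antisymmetry and commutativity, this is the Poisson identity for $(c,a,b)$ and for $(c,b,a)$. Since $b$ and $c$ are arbitrary, all orders are covered.
\end{proof}

\begin{remark}
Tamanoi \cite[Remark 4.9]{T1} records an equality of three expressions in $\alpha,b,c$ and asks what its symmetry means. Two of them appear in \eqref{triple}, and the third comes from writing the triple product as $(-1)^{|a||b|}b\cdot(a\cdot c)$. All three equal $(-1)^{|a|}E$. Thus they measure the failure of $\Delta$ to satisfy the Leibniz rule on $a\cdot b\cdot c$, and this failure $E$ is graded symmetric in the three factors.
\end{remark}

\end{document}
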